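\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\vp}{\varphi}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mT}{\mathcal{T}}

\begin{document}

\title[Exact controllability of hydroelastic waves]{A short proof of the exact controllability of two-dimensional hydroelastic waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

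\begin{abstract}
We give a short proof of the theorem of Wan and Yang that small periodic two-dimensional hydroelastic waves, in finite or infinite depth, can be controlled exactly in any positive time by a pressure acting on any non-empty open set.
The proof rests on the smoothness of the Hamiltonian on the energy space.
It needs neither a reduction to constant coefficients nor a Nash-Moser scheme, and it applies to data in $H^{9/2}\times H^3$.
\end{abstract}

\maketitle

\section{Introduction}\label{s:Intro}
Let $\T=\R/2\pi\Z$, and let an ideal fluid in irrotational motion fill the region
\[
\{(x,y)\in\T\times\R:\ -h<y<\eta(t,x)\},\qquad 0<h\le\infty .
\]
The fluid is subject to gravity $g>0$.
Its surface is covered by a massless elastic sheet of rigidity $\sigma>0$, to which a pressure $P_{ext}$ is applied.
The velocity potential $\phi$ is harmonic, has finite energy, and satisfies $\phi_y=0$ on the bottom if there is one.
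On the surface,
\[
\eta_t=\phi_y-\eta_x\phi_x,\qquad \phi_t+\tfrac12|\nabla\phi|^2+g\eta+\sigma\mathbf E(\eta)=P_{ext},
\]
where the bending force is
\[
\mathbf E(\eta)=\left(\frac{\eta_{xx}}{(1+\eta_x^2)^{5/2}}\right)_{xx}+\frac52\left(\frac{\eta_x\eta_{xx}^2}{(1+\eta_x^2)^{7/2}}\right)_x .
\]
Put $\psi=\phi|_{y=\eta}$, and let $G(\eta)\psi=(\phi_y-\eta_x\phi_x)|_{y=\eta}$ be the Dirichlet-Neumann operator.
In these variables the \textbf{hydroelastic wave} system reads
\begin{equation}\label{Hydro}
\begin{cases}
\eta_t=G(\eta)\psi,\\[1mm]
\psi_t+g\eta+\dfrac12\psi_x^2-\dfrac12\dfrac{(\eta_x\psi_x+G(\eta)\psi)^2}{1+\eta_x^2}+\sigma\mathbf E(\eta)=P_{ext}.
\end{cases}
\end{equation}
The mean of $\eta$ is conserved, and as in \cite{WY} it is normalized to be zero.\footnote{In \cite[(1.1)]{WY} the numerator in the second equation is misprinted with a minus sign. The plus sign is the one given by Bernoulli's law, and it is the one used for the linearization in \cite[Section 2]{WY}. There $\mathbf E$ also carries a second factor $\sigma$, which only renames this constant.}

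The model goes back to Toland \cite{Toland} and Plotnikov and Toland \cite{PT}; for its Cauchy problem see Ambrose and Siegel \cite{AS} and Wan and Yang \cite{WYlow}.
For gravity-capillary waves, exact controllability was proved by Alazard, Baldi and Han-Kwan \cite{ABH}.
It was extended to higher dimensions by Zhu \cite{Zhu}, and to variable bottoms or constant vorticity by Haus and Pasquali \cite{HP}.
These three works use paradifferential calculus.
Alazard \cite{AlObs,AlStab} obtained observability and stabilization of water waves from multiplier identities, and Li and Yang \cite{LY} used such identities to stabilize deep hydroelastic waves.

The exact controllability of \eqref{Hydro} is due to Wan and Yang \cite{WY}, and theirs is the only earlier proof that we know.
It follows the method of Baldi, Haus and Montalto \cite{BHM}.
Nine transformations, the last of them a Fourier integral operator, bring the linearized system to constant coefficients up to a bounded remainder.
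An Ingham inequality then gives a control, whose higher regularity is proved separately, and a Nash-Moser-H\"ormander theorem concludes.

To see what has to be overcome, write \eqref{Hydro} as
\begin{equation}\label{Abstract}
u_t=F(u)+(0,P_{ext}),\qquad u=(\eta,\psi).
\end{equation}
With $G_0=G(0)=|D|\tanh(h|D|)$, or $G_0=|D|$ if $h=\infty$, the linearization at rest is
\[
A_0(\zeta,\vp)=\big(G_0\vp,\,-(g+\sigma\p_x^4)\zeta\big),\qquad A_0^2=-L^2,\quad L^2:=(g+\sigma\p_x^4)G_0 .
\]
It has order $\frac52$ on the scale
\[
\mH^s:=H^{s+\frac32}(\T;\R)\times H^s(\T;\R).
\]
The difference $F'(u)-A_0$ has the same order, and this causes two difficulties.
\begin{enumerate}
\item Observability for $F'(u)$ does not follow from that for $A_0$ by Duhamel's formula.
\item A direct fixed point argument loses derivatives.
\end{enumerate}
We show that both can be handled by energy estimates in the single space $\mH^{1/2}$.

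\subsection{The main result}
We prove \cite[Theorem 1.1]{WY}, with an explicit value of the universal exponent $s_*$.

\begin{theorem}\label{t:Main}
Let $s_*=3$.
For every $T>0$ and every non-empty open set $\omega\subset\T$ there are $\delta_*,C>0$ with the following property.
Let $u_{in},u_{end}\in\mH^{s_*}$ have elevations of zero mean, and suppose that
\[
\delta:=\|u_{in}\|_{\mH^{s_*}}+\|u_{end}\|_{\mH^{s_*}}<\delta_* .
\]
Then there is a real pressure $P_{ext}$, supported in $[0,T]\times\omega$, such that:
\begin{enumerate}
\item System \eqref{Hydro} with initial datum $u_{in}$ has exactly one solution
\[
u=(\eta,\psi)\in\bigcap_{k=0}^2C^k([0,T];\mH^{s_*-\frac52k}),
\]
and this solution satisfies $u(T)=u_{end}$.
\item $P_{ext}\in\bigcap_{k=0}^2C^k([0,T];H^{s_*-\frac52k})$, and
\[
\sum_{k=0}^2\Big(\|P_{ext}\|_{C^k([0,T];H^{s_*-\frac52k})}+\|u\|_{C^k([0,T];\mH^{s_*-\frac52k})}\Big)\le C\delta .
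\]
\end{enumerate}
\end{theorem}

Arbitrarily large values of $s_*$ are also admissible; see Remark \ref{r:Higher}.

\subsection{Ideas of the proof}
The system is Hamiltonian, with energy
\[
\mE(u)=\frac12\int_\T\Big(\psi\,G(\eta)\psi+g\eta^2+\frac{\sigma\eta_{xx}^2}{(1+\eta_x^2)^{5/2}}\Big)dx .
\]
The bending term controls the slope in $L^\infty$.
For this reason $\mE$ is a smooth function near the origin of the energy space $\mH^{1/2}=H^2\times H^{1/2}$.
It also depends smoothly on a reparametrization of $\T$.
We use this in four steps, and we never need a formula for $F'(u)$ at $u\neq0$.
\begin{enumerate}
\item We pass to the unknown $w=u+F(u)$, which amounts to differentiating once in time.
It lies in the energy space when $u\in\mH^3$, and it solves the linearized system with a quadratic source in the same space.
So no derivative is lost.
\item The Hessian $\mE''(u)$ is an almost conserved energy for the linearized system.
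\item Reparametrizing $\T$ by the flow of a vector field $m(x)\p_x$ gives a multiplier identity.
Its quadratic form is close in norm to the one at rest, and observability follows by compactness.
\item The Lax-Milgram lemma gives a linear control, and Schauder's theorem gives the nonlinear one.
\end{enumerate}

The individual tools are known.
Differentiation in time is a standard approach to quasilinear mixed problems; see Kato \cite{Kato} and Dafermos and Hrusa \cite{DH}.
The expansion of $G(\eta)$ after flattening the domain is in the spirit of Nicholls and Reitich \cite{NR} and Lannes \cite{Lannes}, and the Galerkin argument is that of Lions and Magenes \cite{LM}.
The multiplier $m(x)\p_x$ and equipartition of energy were applied to the nonlinear equations in \cite{AlObs,AlStab,LY}.
The compactness-uniqueness argument is due to Bardos, Lebeau and Rauch \cite{BLR}, and we use it in Zhu's form \cite{Zhu}, in which the background tends to zero.
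The control is a variant of the one given by Lions' Hilbert Uniqueness Method \cite{Lions}, which Zuazua \cite{Zuazua} combined with a topological fixed point argument for semilinear waves.
What we add is the observation that the smoothness of $\mE$ makes these tools sufficient for \eqref{Hydro}.
Apart from textbook analysis, the only fact that we quote is the classical Hamiltonian identity \eqref{Ham}.

Section \ref{s:Linearized} contains the smoothness of the energy and the change of unknown.
Sections \ref{s:Well}, \ref{s:Observe} and \ref{s:Control} treat the Cauchy problem, the observability and the control of the linearized system.
Theorem \ref{t:Main} is proved in Section \ref{s:Full}.
Two elementary facts on Fourier series are proved in Appendix \ref{s:Appendix}.

\section{The Hamiltonian and the linearized system}\label{s:Linearized}
We set $X_j=\mH^{(1+5j)/2}$ for $j\in\Z$, so that
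\[
X_1=H^{\frac92}\times H^3,\qquad X_0=H^2\times H^{\frac12},\qquad X_{-1}=H^{-\frac12}\times H^{-2}
\]
are the three spaces of Theorem \ref{t:Main}.
We write $\Lambda=(1-\p_x^2)^{1/2}$ and $\|f\|_{H^s}=\|\Lambda^sf\|_{L^2}$.
The components of $v$ are always called $(\zeta,\vp)$, and
\[
Z=\Big\{v\in X_0:\int_\T\zeta\,dx=0\Big\},\qquad \ell(v)=\int_\T\vp\,dx .
\]
Implicit constants and smallness thresholds depend only on $T,\omega,g,\sigma,h$.

The symplectic form $\Omega(v,\tilde v)=\int_\T(\zeta\tilde\vp-\vp\tilde\zeta)\,dx$ identifies $X_{-1-j}$ with the dual of $X_j$.
The Hamiltonian formulation says that $F=(\delta\mE/\delta\psi,-\delta\mE/\delta\eta)$.
That is, for smooth $u$ with $\eta>-h$ and smooth $v$,
\begin{equation}\label{Ham}
\Omega(F(u),v)=\mE'(u)v .
\end{equation}
For the kinetic and gravitational terms this is due to Zakharov \cite{Zakharov}; see also \cite{CS,Lannes}.
For the bending term it is an integration by parts; see \cite{GP}.

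\subsection{Smoothness of the energy}
Fix a real $\chi\in C_c^\infty(\omega)$ with $\int_\T\chi^2dx=2\pi$, and choose $m\in C^\infty(\T)$ with
\[
m'=\chi^2-1 .
\]
Let $\kappa_\la:\T\to\T$ be the flow of $m\p_x$, and put
\[
\mT_\la v=\big((\p_x\kappa_\la)\,\zeta\circ\kappa_\la,\ \vp\circ\kappa_\la\big),\qquad Mv=\big((m\zeta)_x,\ m\vp_x\big).
\]
The operators $\mT_\la$ preserve $\Omega$.
They form a strongly continuous group on each $\mH^s$, with generator $M$.

\begin{lemma}\label{t:Smooth}
\begin{enumerate}
\item The function $\mE_\la(u):=\mE(\mT_\la u)$ is $C^\infty$ in $(\la,u)$ near the origin of $\R\times X_0$.
\item For $j\ge0$, the map $F$ is $C^\infty$ from a neighborhood of $0$ in $X_{j+1}$ to $X_j$.
It extends to a $C^\infty$ map from a neighborhood of $0$ in $X_0$ to $X_{-1}$, and \eqref{Ham} holds there for all $v\in X_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S=\T\times(-h,0)$ and $Y^r=L^2((-h,0);H^r(\T))^2$.
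Let $\mP\psi$ be the gradient of the potential with trace $\psi$ in the flat domain $S$.
Let $\Pi$ be the orthogonal projection of $Y^0$ onto the closed subspace of gradients of functions that vanish on the top of $S$.
Then $\Pi\mP=0$ and $\mP^*\mP=G_0$.
These operators commute with translations in $x$, hence with $\Lambda$.
So for every $r$ they are bounded as maps
\begin{equation}\label{FlatBounds}
\mP:H^{r+\frac12}\to Y^r,\qquad \Pi:Y^r\to Y^r,\qquad \mP^*:Y^r\to H^{r-\frac12}.
\end{equation}

Put $\rho=\p_x\kappa_{-\la}$ and $\xi=\eta/\rho$.
The value of $\mT_\la u$ at the point $\kappa_{-\la}(x)$ is $(\xi(x),\psi(x))$.
Take $\theta\in C_c^\infty((-h,0])$ with $\theta(0)=1$.
For $(\la,\eta)$ small in $\R\times H^2$, the map
\[
\Theta(x,z)=\big(\kappa_{-\la}(x),\ z+\theta(z)\xi(x)\big)
\]
is a $C^1$ diffeomorphism from $S$ onto the fluid domain of $\mT_\la u$.
It turns the Dirichlet integral into $\int_SQU\cdot U$, where
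\[
U=\nabla(\phi\circ\Theta),\qquad Q=Q(\la,\eta)=(\det D\Theta)\,(D\Theta^{\top}D\Theta)^{-1}.
\]
Since $H^2\subset C^1$, the matrix $Q$ is a smooth function of $(\la,\eta)$ with values in $L^\infty(S)$, and $Q(0,0)=I$.

The boundary condition on the surface says that $U-\Pi U=\mP\psi$.
The weak form of Laplace's equation, with the bottom condition, says that $\Pi QU=0$.
Adding the two gives $(1+\Pi(Q-I))U=\mP\psi$, and also $\int_SQU\cdot U=\int_SQU\cdot\mP\psi$.
Thus the kinetic energy of $\mT_\la u$ is $\frac12\int_\T\psi\,\mathcal G(\la,\eta)\psi\,dx$, where
\begin{equation}\label{DN}
\mathcal G(\la,\eta)=\mP^*Q\,\big(1+\Pi(Q-I)\big)^{-1}\mP .
\end{equation}
By Green's formula, $G(\eta)=\mathcal G(0,\eta)$.
By \eqref{FlatBounds} with $r=0$ and a Neumann series, $\mathcal G$ is smooth with values in $\mL(H^{1/2},H^{-1/2})$.
The rest of $\mE_\la(u)$ is
\[
\frac12\int_\T\Big(g\xi^2+\frac{\sigma\xi_2^2}{(1+\xi_1^2)^{5/2}}\Big)\rho\,dx,\qquad \xi_k=(\rho^{-1}\p_x)^k\xi .
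\]
It is smooth because $\rho,\xi,\xi_1\in L^\infty$ and $\xi_2\in L^2$ are smooth functions of $(\la,\eta)$.
This proves (1).

For (2), write $X_{j+1}=\mH^s$ with $s\ge3$, so that $X_j=H^{s-1}\times H^{s-5/2}$.
The matrix $Q(0,\eta)$ is a smooth function of small $\eta\in H^{s+3/2}$ with values in $L^\infty_zH_x^{s+1/2}$, and this space acts on $Y^{s-1/2}$ by multiplication.
By \eqref{FlatBounds} and \eqref{DN}, $G(\eta)\psi\in H^{s-1}$ depends smoothly on $u$.
Since $H^r$ is an algebra for $r>\frac12$, so does the second component of $F(u)$ in $H^{s-5/2}$.
By density, \eqref{Ham} holds for small $u\in X_1$ and all $v\in X_0$.
By (1), this identity defines the required extension.
\end{proof}

Put $A(u)=F'(u)$.
For $u$ small in $X_1$, Lemma \ref{t:Smooth} gives
\begin{gather}
\Omega(A(u)v,\tilde v)=\mE''(u)[v,\tilde v],\qquad v,\tilde v\in X_0,\label{Hess}\\
\|A(u)-A_0\|_{\mL(X_0,X_{-1})}+\|A(u)-A_0\|_{\mL(X_1,X_0)}\lesssim\|u\|_{X_1}.\label{Close}
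\end{gather}
Adding a constant to $\psi$ does not change $\mE$.
Hence $A(u)(0,1)=0$, and the first components of $F(u)$ and $A(u)v$ have zero mean.
We shall use the symmetric form
\[
q_u(v,\tilde v)=\mE''(u)[v,\tilde v]+\ell(v)\ell(\tilde v),\qquad q_u(v):=q_u(v,v).
\]
Since $q_0(v)=\int_\T(\vp G_0\vp+g\zeta^2+\sigma\zeta_{xx}^2)\,dx+\ell(v)^2$, we have $q_u(v)\simeq\|v\|_{X_0}^2$ for all small $u\in X_0$.

\subsection{Change of unknown}
Define
\[
\Phi(u)=u+F(u),\qquad R(u)=F(u)-A(u)u .
\]
Then $\Phi'(u)=1+A(u)$, and therefore
\begin{equation}\label{Key}
\Phi'(u)F(u)=A(u)\Phi(u)+R(u).
\end{equation}
In terms of $w=\Phi(u)$, equation \eqref{Abstract} thus becomes $w_t=A(u)w+R(u)+\Phi'(u)(0,P_{ext})$.

\begin{lemma}\label{t:Phi}
The map $\Phi$ is a diffeomorphism from a neighborhood of $0$ in $X_1$ onto a neighborhood of $0$ in $X_0$.
For $u,\tilde u$ small in $X_1$, the operator $\Phi'(u):X_0\to X_{-1}$ is invertible, $R(u)\in Z$, and
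\[
\|\Phi(u)\|_{X_0}\simeq\|u\|_{X_1},\qquad \|u-\tilde u\|_{X_0}\lesssim\|\Phi(u)-\Phi(\tilde u)\|_{X_{-1}},\qquad \|R(u)\|_{X_0}\lesssim\|u\|_{X_1}^2 .
\]
\end{lemma}

\begin{proof}
For every $j$, the operator $\Phi'(0)=1+A_0:X_{j+1}\to X_j$ has the bounded inverse $(1-A_0)(1+L^2)^{-1}$.
For $j=0$, the inverse function theorem gives the first assertion and the first estimate.
For $j=-1$, we use that $\Phi'$ stays close to $\Phi'(0)$ on a small ball of $X_0$.
This gives the invertibility of $\Phi'(u)$ and, by the mean value inequality, the second estimate.
The third is Taylor's formula for $F:X_1\to X_0$.
\end{proof}

\section{Well-posedness of the linearized system}\label{s:Well}
For small $\eps>0$, the background will range over the set
\[
\mK_\eps=\big\{u:[0,T]\to X_1\ :\ \|u(t)\|_{X_1}\le\eps,\ \ \|u(t)-u(t')\|_{X_0}\le\eps|t-t'|\ \text{ for all }t,t'\big\}.
\]
Given $u\in\mK_\eps$ and $f\in L^\infty(0,T;Z)$, we study
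\begin{equation}\label{Lin}
w_t=A(u)w+f .
\end{equation}
By a \emph{solution} we mean a bounded curve $w:[0,T]\to Z$ which is Lipschitz in $X_{-1}$ and satisfies \eqref{Lin} for almost every $t$.
We put
\[
\|w\|_W=\sup_{t}\|w(t)\|_{X_0}+\|w_t\|_{L^\infty X_{-1}} .
\]
Curves with finite $W$-norm are weakly continuous in $X_0$.
For two of them, $\Omega(w,\tilde w)$ is therefore Lipschitz in time and obeys the Leibniz rule.
The Arzel\`a-Ascoli theorem and interpolation give the following.
\begin{itemize}
\item[(C)] A sequence which is bounded in the $W$-norm has a subsequence that converges in $C([0,T];\mH^0)$, and weakly in $X_0$ at each time.
\end{itemize}

\begin{lemma}\label{t:Cauchy}
For $t_0\in[0,T]$ and $w_0\in Z$, equation \eqref{Lin} has a unique solution with $w(t_0)=w_0$.
It belongs to $C([0,T];X_0)$.
With $\mu=\|w_0\|_{X_0}+\|f\|_{L^\infty X_0}$, it satisfies $\|w\|_W\lesssim\mu$ and, for $t\in[0,T]$,
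\begin{equation}\label{Energy}
\Big|q_{u(t)}(w(t))-q_{u(t_0)}(w_0)-2\int_{t_0}^tq_u(w,f)\,dt'\Big|\lesssim\eps|t-t_0|\mu^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $S_n$ be the projection onto the frequencies $|k|\le n$.
Solve, in $S_nZ$, the ordinary differential equation
\[
\p_tw_n=S_n(A(u)w_n+f),\qquad w_n(t_0)=S_nw_0 .
\]
With $y=A(u)w_n$, identity \eqref{Hess} gives $\mE''(u)[w_n,S_ny]=\Omega(y,S_ny)=\Omega(S_ny,S_ny)=0$.
Also $\ell(A_0w_n)=0$ because $w_n\in Z$, so $|\ell(y)|\lesssim\eps\|w_n\|_{X_0}$ by \eqref{Close}.
Hence, for almost every $t$,
\[
\frac d{dt}q_u(w_n)-2q_u(w_n,S_nf)=\mE'''(u)[u_t,w_n,w_n]+2\ell(w_n)\ell(y)=O\big(\eps\|w_n\|_{X_0}^2\big).
\]
Gronwall's lemma and the equation give $\|w_n\|_W\lesssim\mu$.
By (C), a subsequence converges to a solution $w$ with the same bound.
By weak lower semicontinuity of $q_{u(t)}$, this solution satisfies \eqref{Energy} without the absolute value, for $t$ on either side of $t_0$.

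For uniqueness, suppose that $f=0$ and $w_0=0$.
If $v$ is any solution of $v_t=A(u)v$, then
\[
\frac d{dt}\Omega(w,v)=\mE''(u)[w,v]-\mE''(u)[v,w]=0 ,
\]
so $\Omega(w(t),v(t))=0$.
By the existence part, $v(t)$ can be any element of $Z$.
Hence $w(t)$ is a multiple of $(0,1)$ for each $t$.
Then $w_t=A(u)w=0$, and $w=0$.

By uniqueness we may restart $w$ at any time.
Exchanging $t$ and $t_0$ gives the other half of \eqref{Energy}, and shows that $q_{u(t)}(w(t))$ is continuous in $t$.
As $w$ is weakly continuous and $q_{u(t)}$ is continuous in norm, $w$ is continuous in $X_0$.
\end{proof}

\section{Observability of the linearized system}\label{s:Observe}
In this section $v=(\zeta,\vp)$ is a solution of
\begin{equation}\label{Hom}
v_t=A(u)v,\qquad u\in\mK_\eps .
\end{equation}
At rest, a pressure $P\in H^3$ enters the equation for $w$ as $\Phi'(0)(0,P)=(G_0P,P)$.
We have
\begin{equation}\label{NDef}
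q_0\big(v,\Phi'(0)(0,P)\big)=\int_\T P\,Nv\,dx,\qquad Nv:=L^2\zeta+G_0\vp+\ell(v),
\end{equation}
so the quantity to observe is $\chi Nv\in H^{-3}$.
The operator $\Lambda^{-3}L^2+\sigma\p_x^2$ has order $0$, and $[\Lambda^{-3},\chi]$ has order $-4$.
Therefore
\begin{equation}\label{NPrincipal}
\|\chi\zeta_{xx}\|_{L^2}\lesssim\|\chi Nv\|_{H^{-3}}+\|v\|_{\mH^0}.
\end{equation}

We first show that, on average in time, the bending energy is spread evenly over $\T$ and equals the kinetic energy.

\begin{lemma}\label{t:Multiplier}
Let $v$ solve \eqref{Hom}, and put $\mu=\sup_t\|v\|_{X_0}$ and $\nu=\sup_t\|v\|_{\mH^0}$.
Then
\[
\Big|\int_0^T\!\!\int_\T(\chi^2-1)\zeta_{xx}^2\,dxdt\Big|+\Big|\int_0^T\!\!\int_\T(\vp G_0\vp-\sigma\zeta_{xx}^2)\,dxdt\Big|\lesssim\eps\mu^2+\mu\nu .
\]
\end{lemma}

\begin{proof}
By \eqref{Close},
\[
\frac d{dt}\int_\T\zeta\vp\,dx=\int_\T(\vp G_0\vp-g\zeta^2-\sigma\zeta_{xx}^2)\,dx+O(\eps\mu^2).
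\]
Integrating in time bounds the second term.

For the first term, consider the bilinear forms on $X_0$
\[
b_\la(u):=\mE''(u)[\mT_\la\,\cdot\,,\mT_\la\,\cdot\,]=\mE_\la''(\mT_{-\la}u),
\]
where primes denote derivatives in $u$.
For $u\in X_1$, the curve $\la\mapsto\mT_{-\la}u$ is $C^1$ in $X_0$.
By Lemma \ref{t:Smooth}(1), $b_\la(u)$ is then $C^1$ in $\la$ for the norm of bilinear forms, and its derivative is bounded uniformly for small $\la$ and $\|u\|_{X_1}\le\eps$.
At $\la=0$ this derivative is
\[
\beta(u)=(\p_\la\mE_\la'')|_{\la=0}(u)-\mE'''(u)[Mu,\cdot\,,\cdot\,].
\]
In particular,
\begin{equation}\label{BetaClose}
\|\beta(u)-\beta(0)\|\lesssim\|u\|_{X_0}+\|Mu\|_{X_0}\lesssim\eps .
\end{equation}

Since $\mT_\la$ preserves $\Omega$, equations \eqref{Hom} and \eqref{Hess} give
\[
\frac d{dt}\Omega(v,\mT_\la v)=\mE''(u)[v,\mT_\la v]-\mE''(u)[\mT_{-\la}v,v]=\big(b_\la(u)-b_0(u)\big)[\mT_{-\la}v,v].
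\]
We integrate in time, divide by $\la$, and let $\la\to0$.
On the left we use that $\Omega(v,v)=0$ and that $(\mT_\la v-v)/\la\to Mv$ in $X_{-1}$.
On the right we use dominated convergence.
The result is
\begin{equation}\label{Virial}
\int_0^T\beta(u)[v,v]\,dt=\Big[\Omega(v,Mv)\Big]_0^T=-2\Big[\int_\T\vp\,(m\zeta)_x\,dx\Big]_0^T=O(\nu^2).
\end{equation}

It remains to compute $\beta(0)$.
For smooth $v$, Lemma \ref{t:Commutator} and an integration by parts give
\begin{align*}
\beta(0)[v,v]=2\mE''(0)[v,Mv]&=2\int_\T\big(m\vp_xG_0\vp+g\zeta(m\zeta)_x+\sigma\zeta_{xx}(m\zeta)_{xxx}\big)dx\\
&=5\sigma\int_\T m'\zeta_{xx}^2\,dx+O\big(\|v\|_{X_0}\|v\|_{\mH^0}\big).
\end{align*}
By density the last expression is valid for all $v\in X_0$.
Since $m'=\chi^2-1$, the claim follows from \eqref{BetaClose} and \eqref{Virial}.
\end{proof}

Unique continuation is needed only at rest.

\begin{lemma}\label{t:Unique}
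Let $r\in\R$, and let $v\in C([0,T];\mH^r)$ satisfy $v_t=A_0v$, $\int_\T\zeta\,dx=0$ and $\chi Nv=0$.
Then $v=0$.
\end{lemma}

\begin{proof}
For $n\ge0$, let $\tau_n=-\tau_{-n}$ be the eigenvalue of $L=(L^2)^{1/2}$ on $e^{\pm inx}$.
This sequence increases strictly, and $\tau_n\sim\sqrt\sigma\,n^{5/2}$.
The zero mode of $v$ is constant in time, and $v_{tt}=-L^2v$.
Hence
\[
Nv=\sum_{n\in\Z}y_n(x)e^{i\tau_nt},
\]
where $y_n$ is a combination of $e^{inx}$ and $e^{-inx}$ whose coefficients grow at most polynomially in $n$.
Test this against a smooth function of $x$ supported in $\{\chi\ne0\}$, and apply Lemma \ref{t:Sums}.
We find that each $y_n$ vanishes on $\{\chi\neq0\}$, hence everywhere.
So $Nv=0$.

Taking the mean gives $\ell(v)=0$, and then $\zeta_t=G_0\vp=-L^2\zeta$.
It follows that $L^4\zeta=\zeta_{tt}=-L^2\zeta$.
As $\zeta$ has zero mean, $\zeta=0$.
Finally, $G_0\vp=0$ and $\ell(v)=0$ give $\vp=0$.
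\end{proof}

\begin{proposition}\label{t:Observe}
There are $\eps_0,c>0$ such that, for $\eps\le\eps_0$, every solution of \eqref{Hom} satisfies
\[
\int_0^T\|\chi Nv\|_{H^{-3}}^2\,dt\ge c\,\|v(T)\|_{X_0}^2 .
\]
\end{proposition}

\begin{proof}
Otherwise there are $\eps_n\to0$, $u_n\in\mK_{\eps_n}$ and corresponding solutions $v_n$ with $\|v_n(T)\|_{X_0}=1$ and $\chi Nv_n\to0$ in $L^2(0,T;H^{-3})$.
By Lemma \ref{t:Cauchy}, $\|v_n\|_W\lesssim1$ and $\|v_n(t)\|_{X_0}\gtrsim1$ for all $t$.
By (C) we may assume that $v_n\to v$ in $C([0,T];\mH^0)$.
By \eqref{Close}, the limit satisfies the hypotheses of Lemma \ref{t:Unique}, so $v=0$.

Now \eqref{NPrincipal} gives $\chi\p_x^2\zeta_n\to0$ in $L^2((0,T)\times\T)$.
Lemma \ref{t:Multiplier} gives first $\p_x^2\zeta_n\to0$ in the same space, and then $\int_0^T\!\int_\T\vp_nG_0\vp_n\,dxdt\to0$.
Hence $\int_0^Tq_0(v_n)\,dt\to0$, which contradicts $\|v_n(t)\|_{X_0}\gtrsim1$.
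\end{proof}

\section{Controllability of the linearized system}\label{s:Control}
We look for a control of the form $(0,P_{ext})=Kv$, where $v$ solves \eqref{Hom} and
\[
Kv=\big(0,\ \chi\Lambda^{-6}(\chi Nv)\big).
\]
Such a pressure is real and supported in $\omega$.
Since $N$ maps $\mH^r$ to $H^{r-7/2}$, the operator $K$ is bounded from $X_j$ to $X_{j+1}$ for every $j$.
In particular, a solution $v$ of finite energy already gives a pressure in $H^3$.

\begin{proposition}\label{t:Control}
Let $\eps$ be small, $u\in\mK_\eps$, $f\in L^\infty(0,T;Z)$ and $w_{in},w_{end}\in Z$.
There is exactly one pair of solutions $(v,w)$ of
\begin{equation}\label{System}
v_t=A(u)v,\qquad w_t=A(u)w+f+\Phi'(u)Kv,\qquad w(0)=w_{in},\quad w(T)=w_{end}.
\end{equation}
It satisfies $\|v\|_W+\|w\|_W\lesssim\|w_{in}\|_{X_0}+\|w_{end}\|_{X_0}+\|f\|_{L^\infty X_0}$.
\end{proposition}

\begin{proof}
By subtracting the solution of \eqref{Lin} with initial value $w_{in}$, we may assume that $f=0$ and $w_{in}=0$.
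Given $v_T\in Z$, let $v$ solve \eqref{Hom} with $v(T)=v_T$.
The curve $\Phi'(u)Kv$ is continuous in $X_{-1}$ and bounded in $Z$ by $C\|v_T\|_{X_0}$, so it belongs to $L^\infty(0,T;Z)$.
Let $w$ solve the second equation with $w(0)=0$, and put $\Gamma v_T=w(T)$.
By Lemma \ref{t:Cauchy}, $\Gamma$ is a bounded operator on $Z$.

Apply \eqref{Energy} on $[0,T]$ to $w+v$ and to $w-v$, and subtract.
This gives
\[
q_{u(T)}(\Gamma v_T,v_T)=\int_0^Tq_u\big(v,\Phi'(u)Kv\big)\,dt+O\big(\eps\|v_T\|_{X_0}^2\big).
\]
By \eqref{Hess} and \eqref{Close}, replacing $u$ by $0$ in the integral makes an error of the same size.
By \eqref{NDef}, the integrand then equals $\|\chi Nv\|_{H^{-3}}^2$.
Proposition \ref{t:Observe} now yields
\[
q_{u(T)}(\Gamma v_T,v_T)\ge(c-C\eps)\|v_T\|_{X_0}^2\ge\frac c2\|v_T\|_{X_0}^2 .
\]
By the Lax-Milgram lemma in the Hilbert space $(Z,q_{u(T)})$, the operator $\Gamma$ is invertible and $\|\Gamma^{-1}\|\lesssim1$.
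So \eqref{System} holds exactly when $v_T=\Gamma^{-1}w_{end}$.
The estimate follows from Lemma \ref{t:Cauchy}.
\end{proof}

\section{Controllability of the nonlinear system}\label{s:Full}
We now prove Theorem \ref{t:Main}.
If $\delta=0$ we take $u=0$ and $P_{ext}=0$, and only Step 4 is needed.

\smallskip
\emph{Step 1: a fixed point.}
The set $\mK_\eps$ is convex, and it is compact in $C([0,T];X_0)$ by the Arzel\`a-Ascoli theorem.
For $u\in\mK_\eps$, the curve $R(u)$ is continuous in $X_{-1}$ and bounded in $Z$ by $C\eps^2$.
Let $(v,w)$ be the solution of \eqref{System} with
\[
f=R(u),\qquad w_{in}=\Phi(u_{in})\in Z,\qquad w_{end}=\Phi(u_{end})\in Z.
\]
By Proposition \ref{t:Control},
\begin{equation}\label{Bound}
\|v\|_W+\|w\|_W\lesssim\delta+\eps^2 .
\end{equation}
Define $\Psi(u)(t)=\Phi^{-1}(w(t))$.
By Lemma \ref{t:Phi}, $\Psi(u)\in\mK_{C_1(\delta+\eps^2)}$, with $C_1$ independent of $\delta$ and $\eps$.
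We take $\eps=2C_1\delta$, and $\delta_*$ so small that all previous results apply and $C_1\eps\le\frac12$.
Then $\Psi$ maps $\mK_\eps$ into itself.

To see that $\Psi$ is continuous, let $u_n\to u$ in $\mK_\eps$.
By Lemma \ref{t:Smooth}, $A(u_n)\to A(u)$ in $\mL(X_0,X_{-1})$ and $R(u_n)\to R(u)$ in $X_{-1}$, uniformly in time.
By \eqref{Bound} and (C), any subsequence of the corresponding pairs $(v_n,w_n)$ has a further subsequence that converges as in (C).
Passing to the weak limit in the time-integrated equations, we see that the limit solves \eqref{System} for $u$.
By uniqueness it is $(v,w)$.
Hence $w_n\to w$ in $C([0,T];X_{-1})$, and Lemma \ref{t:Phi} gives $\Psi(u_n)\to\Psi(u)$ in $C([0,T];X_0)$.

By Schauder's theorem, $\Psi$ has a fixed point $u$.
With the corresponding pair $(v,w)$, we define the pressure by $(0,P_{ext})=Kv$.

\smallskip
\emph{Step 2: the equation.}
We have $w=\Phi(u)$, so $u(0)=u_{in}$ and $u(T)=u_{end}$.
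Since $w\in C([0,T];X_0)$, Lemma \ref{t:Phi} shows that $u\in C([0,T];X_1)$.
The chain rule for $\Phi:X_0\to X_{-1}$, together with \eqref{System} and \eqref{Key}, gives for almost every $t$
\[
\Phi'(u)u_t=w_t=A(u)\Phi(u)+R(u)+\Phi'(u)Kv=\Phi'(u)\big(F(u)+Kv\big).
\]
As $\Phi'(u)$ is injective on $X_0$, we obtain $u_t=F(u)+Kv$.
The right side is continuous in $X_0$.
Thus $u\in C^1([0,T];X_0)$, and $u$ solves \eqref{Hydro}.

\smallskip
\emph{Step 3: time derivatives.}
Since $v\in C([0,T];X_0)$, its equation gives $v\in C^1([0,T];X_{-1})$.
Hence
\[
u_{tt}=A(u)u_t+Kv_t\in C([0,T];X_{-1}).
\]
By \eqref{Hess}, $\Omega(A(u)y,\tilde y)=-\Omega(y,A(u)\tilde y)$ for $y\in X_0$ and $\tilde y\in X_1$.
So, by duality, $A(u)$ extends to an element of $\mL(X_{-1},X_{-2})$ that depends continuously on $u\in X_1$.
Moreover, $t\mapsto A(u(t))$ is $C^1$ in $\mL(X_0,X_{-1})$.
Taking difference quotients in $v_t=A(u)v$, we get
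\[
v_{tt}=A(u)v_t+F''(u)[u_t,v]\in C([0,T];X_{-2}).
\]
These formulas, \eqref{Bound} and $\eps=2C_1\delta$ give
\[
\sup_t\big(\|\p_t^ku\|_{X_{1-k}}+\|\p_t^kv\|_{X_{-k}}\big)\lesssim\delta,\qquad k=0,1,2 .
\]
Since $K$ maps $X_{-k}$ to $X_{1-k}=\mH^{3-\frac52k}$, the regularity and the estimate in Theorem \ref{t:Main} follow.

\smallskip
\emph{Step 4: uniqueness.}
Let $u+y\in C([0,T];X_1)\cap C^1([0,T];X_0)$ be a solution with the same pressure and the same initial datum.
Suppose that $y(t_0)=0$ for some $t_0$.
For $t$ near $t_0$, $y$ is small in $X_1$, and we may put
\[
e(t)=\int_0^1q_{u+\alpha y}(y)\,d\alpha\simeq\|y\|_{X_0}^2 .
\]
We have $y_t=\int_0^1A(u+\alpha y)y\,d\alpha$.
Thus $\|y_t\|_{X_{-1}}\lesssim\|y\|_{X_0}$, and \eqref{Hess} gives
\[
\int_0^1\mE''(u+\alpha y)[y,y_t]\,d\alpha=\Omega(y_t,y_t)=0 .
\]
Consequently
\[
|e'|=\Big|\int_0^1\mE'''(u+\alpha y)[u_t+\alpha y_t,y,y]\,d\alpha+2\ell(y)\ell(y_t)\Big|\le Ce ,
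\]
and $y=0$ near $t_0$.
The set where $y$ vanishes is therefore open and closed in $[0,T]$, and it contains $0$.
This completes the proof of Theorem \ref{t:Main}. \qed

\begin{remark}\label{r:Higher}
Differentiating $k$ times, with $k$ odd, gives the theorem with $s_*=(1+5k)/2$, that is, in $X_k$.
The changes are as follows.
For a map $J$, write $\mathcal DJ=J+J'F$, and set
\[
\Phi_1=\Phi,\quad R_1=R,\qquad \Phi_{i+1}=\mathcal D\Phi_i,\quad R_{i+1}=\mathcal DR_i+F''[F,\Phi_i].
\]
By Lemma \ref{t:Smooth} and induction, $\Phi_i:X_{i+j}\to X_j$ is smooth near $0$ for $j\ge-1$, preserves the mean of the first component, and has $\Phi_i'(0)=(1+A_0)^i$.
Likewise $R_i:X_i\to Z$ is smooth and vanishes to second order, and $\Phi_i'F=A\Phi_i+R_i$.
So Lemma \ref{t:Phi} holds for $\Phi_k$ and $R_k$, with $u$ measured in $X_k,X_{k-1}$ instead of $X_1,X_0$.
Make the same substitution in $\mK_\eps$.
Replace $N$ by $N(1-A_0)^{k-1}$, $H^{-3}$ by $H^{-s_*}$, and $\Lambda^{-6}$ by $\Lambda^{-2s_*}$, so that $K$ maps $X_j$ to $X_{j+k}$.
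Then \eqref{NDef} persists because $A_0$ is skew for $q_0$ on $Z$, and \eqref{NPrincipal} persists because $A_0^{k-1}=\pm L^{k-1}$.
Lemma \ref{t:Unique} is applied to $(1-A_0)^{k-1}v$.
In Step 1, the formula $R_k=\Phi_k'F-A\Phi_k$ shows that $R_k$ is weakly sequentially continuous on a small ball of $X_k$, which is all that is needed there.
\end{remark}

\appendix
\section{Two facts on Fourier series}\label{s:Appendix}
Both lemmas are classical.

\begin{lemma}\label{t:Commutator}
For smooth real $\vp$, one has $\big|\int_\T m\vp_xG_0\vp\,dx\big|\lesssim\|\vp\|_{L^2}^2$.
\end{lemma}

\begin{proof}
The symbol of $G_0-|D|$ decays exponentially, so we may replace $G_0$ by $|D|=\mathsf H\p_x$, where $\mathsf H$ is the Hilbert transform.
As $\mathsf H$ is skew-adjoint,
\[
2\int_\T m\vp_x\mathsf H\vp_x\,dx=-\int_\T\vp\,\p_x[m,\mathsf H]\p_x\vp\,dx .
\]
The $(k,l)$ entry of $\p_x[m,\mathsf H]\p_x$ in the Fourier basis has modulus
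\[
|kl|\,|\operatorname{sgn}k-\operatorname{sgn}l|\,|\hat m(k-l)|\le2|k-l|^2|\hat m(k-l)| .
\]
By Young's inequality this operator is bounded on $L^2$.
\end{proof}

The next proof removes frequencies by averaging in time, a device familiar from Haraux \cite{Haraux}.

\begin{lemma}\label{t:Sums}
Let $0=\tau_0<\tau_1<\cdots$ satisfy $\sum_{n\ge1}\tau_n^{-1}<\infty$, and put $\tau_{-n}=-\tau_n$.
If $\sum|a_n|<\infty$ and $\sum_{n\in\Z}a_ne^{i\tau_nt}=0$ on $[0,T]$, then all $a_n$ vanish.
\end{lemma}

\begin{proof}
Take any $k$ so large that $\sum_{j>k}\pi/\tau_j<T/3$.
Averaging over $[t-\pi/\tau_j,t+\pi/\tau_j]$ multiplies $a_n$ by $\operatorname{sinc}(\pi\tau_n/\tau_j)$, where $\operatorname{sinc}x=(\sin x)/x$.
Do this for $j=k+1,k+2,\dots$ in turn.
By dominated convergence,
\[
\sum_{n\in\Z}a_nb_ne^{i\tau_nt}=0\quad\text{on }[T/3,2T/3],\qquad b_n=\prod_{j>k}\operatorname{sinc}(\pi\tau_n/\tau_j).
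\]
Here $b_n=0$ for $|n|>k$, and $b_n>0$ for $|n|\le k$.
Finitely many distinct exponentials are linearly independent on an interval, so $a_n=0$ for $|n|\le k$.
\end{proof}

\end{document}
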